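\documentclass[english]{amsart}
\usepackage[english]{babel}
\usepackage[hidelinks]{hyperref}
\usepackage{amsfonts,amssymb,mathtools}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathrm{d}}
\newcommand{\croc}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Noise-induced reversal of stability in CRNs]{Noise-induced reversal of stability in chemical reaction networks without boundary effects}
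\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the deterministic and stochastic mass action models of a reaction network can have opposite stability, for every choice of rate constants, while all molecular counts are large. For one three-species network the ODE is permanent, yet the Markov chain explodes almost surely and all three counts tend to infinity. For another, every large solution of the ODE starting in a given interior cone blows up, yet the chain is positive recurrent. Both come from a general construction that merges two arbitrary networks so that, at large scale, the ODE follows the first and the chain follows the second. The mechanism is a feedback loop that responds to a single molecule of an abundant species. The proofs use explicit Lyapunov functions.
\end{abstract}

\maketitle

\section{Introduction}

Under the law of mass action, a chemical reaction network (CRN) defines both a polynomial ordinary differential equation (ODE) for concentrations and a continuous time Markov chain for molecular counts. Kurtz \cite{Kurtz} proved that the first is the large volume limit of the second on bounded time intervals. His theorem does not address stability, and a basic question of the subject is how much of the long-time behavior of the chain can be read off the ODE. For weakly reversible networks, recent preprints show that the two models agree: whatever the rate constants, the ODE is permanent \cite{OpenAI} and the chain is positive recurrent \cite{CC,PDZ}.

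In general the models can disagree. Most known discrepancies arise at the boundary of the state space, where some species has only a few molecules \cite{AM,AC,ACKN}. In the \emph{bulk}, where every count is large, each reaction rate of the chain agrees to leading order with the corresponding rate in the ODE. Stability proofs therefore tend to transfer a Lyapunov function from the ODE to the chain in the bulk, as in the ODE method \cite{BM}, and to treat the boundary separately.

Agazzi and Laurence \cite{AL25} found a two-species network that is positive recurrent although its ODE blows up in the bulk. Unlike an earlier example \cite[Example~4]{ACKK}, theirs needs no special choice of rate constants. The blow-up takes place along a repelling curve, and noise pushes the chain off that curve, as it does for the planar diffusions of \cite{HM}. In \cite{AL26} the same authors obtained general criteria for two species: under non-degeneracy and drift assumptions, the chain is stable in the bulk if every attracting curve at infinity is directed inward. In these results noise discards exceptional trajectories, but the chain still imitates the typical ones.

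Two questions remain. Can noise stabilize a network whose ODE blows up for \emph{typical} large initial data? Can it destabilize, in the bulk, a network whose ODE is stable? For planar diffusions both are possible \cite{Scheutzow}. In a CRN, however, the noise is dictated by the same reactions as the drift.

\subsection*{Contributions}
We answer both questions affirmatively, with three species and for all rate constants. In particular, deterministic stability is neither necessary nor sufficient for stochastic stability in the bulk, and the principle behind the planar criteria of \cite{AL26} fails with one more species. More generally, we show that the large scale dynamics of the ODE and of the chain can be prescribed independently of each other.

The construction uses two auxiliary species, which form a predator--prey system with immigration. This system can also be read as an autocatalytic integral controller \cite{BZK} with a very high gain. It is known that predator--prey systems amplify demographic noise \cite{MN}, that nonlinear reactions turn fluctuations into shifts of the mean \cite{PBE}, and that reactions with matched rate constants can alter the noise without altering the ODE \cite{PZAE}. What is new here, to our knowledge, is an amplification that needs no matching and grows without bound as all counts tend to infinity. Our Lyapunov functions contain correctors for the fast variables, a standard device in stochastic averaging \cite{KurtzAv}, and one of them is built on Volterra's function \cite{Goh}.

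\subsection*{Setup and main results}
Let $\N=\{0,1,\dots\}$ and let $|\cdot|$ be the $\ell^1$ norm. A CRN with $d$ species is a finite set of reactions $y\to y'$, with $y,y'\in\N^d$, each with a rate constant $\kappa>0$. Its \emph{chain} jumps from $z\in\N^d$ to $z+y'-y$ at rate $\kappa\prod_i z_i(z_i-1)\cdots(z_i-y_i+1)$. Its \emph{ODE} on $\R_+^d$ is
\[
 \dot z=\sum_{y\to y'}\kappa\, z^y\,(y'-y).
\]
The \emph{order} of the network is the largest value of $|y|$, and its \emph{leading field} is the part of this sum that comes from the reactions of largest order. The ODE is \emph{permanent} if all its solutions are global and eventually remain in one fixed compact subset of the open orthant. The chain \emph{explodes} if it makes infinitely many jumps in finite time.

\begin{definition}\label{d:net}
Let $\cN_1$ and $\cN_2$ be networks on the species $S_1,\dots,S_k$, of orders $m\geq 8$ and $m-7$, and set $p=m+50$. The network $\cN_1*\cN_2$ has two more species, $A$ and $B$, and the following reactions.
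\begin{itemize}
\item The reactions of $\cN_1$, together with $\emptyset\to S_i$ and $S_i\to\emptyset$ for all $i$.
\item The reaction $y+2B\to y'+2B$ for each reaction $y\to y'$ of $\cN_2$.
\item The \emph{detector}
\begin{equation}\label{e:detector}
\begin{gathered}
\emptyset\xrightarrow{[p+4]}A,\qquad A+B\xrightarrow{[p]}B,\qquad A\xrightarrow{[p]}\emptyset,\\
\emptyset\xrightarrow{[p+9]}B,\quad A+B\xrightarrow{[p+7]}A+2B,\quad B\xrightarrow{[p+8]}\emptyset,\quad 2B\xrightarrow{[p+1]}B.
\end{gathered}
\end{equation}
\end{itemize}
Here $y\xrightarrow{[q]}y'$ stands for the $k+1$ reactions $y\to y'$ and $y+qS_i\to y'+qS_i$, $1\leq i\leq k$. Every reaction has its own arbitrary rate constant.
\end{definition}

We write $z=(x,a,b)$ for a state, $(X(t),A(t),B(t))$ for the chain, and
\[
 n=|x|,\qquad N=1+n,\qquad \cK_\ell=\{(x,a,b):\ N/\ell\leq a,b\leq \ell N\}\quad(\ell\geq1).
\]
The large points of any closed cone inside the open orthant belong to some $\cK_\ell$. The chain is irreducible on $\N^{k+2}$, because every species has an inflow and an outflow.

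Our first result concerns the case $k=1$, $m=8$, and the three-species networks
\[
 \cN^+=\{8S\to7S\}*\{S\to2S\},\qquad \cN^-=\{8S\to9S\}*\{S\to\emptyset\}.
\]

\begin{theorem}\label{t:three}
The following holds for every choice of rate constants.
\begin{enumerate}
\item[(a)] The ODE of $\cN^+$ is permanent. Its chain explodes almost surely from every initial state, and all three counts tend to infinity.
\item[(b)] For each $\ell$, every solution of the ODE of $\cN^-$ starting at a large enough point of $\cK_\ell$ blows up in finite time. Its chain is positive recurrent.
\end{enumerate}
\end{theorem}

This is a special case of the next theorem, whose part (iii) also shows that the chain of $\cN^-$ comes down through the bulk. Let $F_1$ and $F_2$ be the leading fields of $\cN_1$ and $\cN_2$, with the rate constants inherited from $\cN_1*\cN_2$. We call a field $F$ \emph{contracting} if there is a smooth positive function $W$ on $\R_+^k\setminus\{0\}$, homogeneous of degree one, with $\croc{\nabla W,F}<0$ on this set. We call it \emph{expanding} if the same holds with $\croc{\nabla W,F}>0$. For Theorem~\ref{t:three} take $W(x)=x$.

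\begin{theorem}\label{t:stab}
Fix any rate constants for $\cN_1*\cN_2$, and any $\ell\geq1$.
\begin{enumerate}
\item[(i)] If $F_1$ is contracting, the ODE is permanent.
\item[(ii)] If $F_1$ is expanding, every solution of the ODE starting in $\cK_\ell$ with $n$ large enough blows up in finite time.
\item[(iii)] If $F_2$ is contracting, the chain is non-explosive, positive recurrent and exponentially ergodic. Moreover, there are $c,C>0$ such that for every $n_1\geq1$ and every initial state in $\cK_\ell$, with probability at least $1-C/n_1$, the chain reaches $\{n\leq n_1\}$ and satisfies $A,B\geq c|X|$ until then.
\item[(iv)] If $F_2$ is expanding, the chain explodes almost surely from every initial state. Moreover $|X|\to\infty$, and $A,B\geq c|X|$ from some jump on, for a constant $c>0$.
\end{enumerate}
\end{theorem}

Thus $\cN_1$ alone decides the stability of the ODE, and $\cN_2$ alone decides that of the chain. The same separation holds for trajectories, with no assumption on $F_1$ or $F_2$.

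\begin{theorem}\label{t:fluid}
Fix any rate constants for $\cN_1*\cN_2$. Let $x_0\in\R_+^k\setminus\{0\}$, and suppose that the solutions of $\dot\xi_j=F_j(\xi_j)$, $\xi_j(0)=x_0$, exist on $[0,T]$ for $j=1,2$. Start both models at $(x_r,a_r,b_r)\in\cK_\ell\cap\N^{k+2}$, where $x_r/r\to x_0$ as $r\to\infty$.
\begin{enumerate}
\item[(i)] The solution of the ODE satisfies $\sup_{s\leq T}|x(r^{1-m}s)/r-\xi_1(s)|\to0$.
\item[(ii)] Let $t_r$ be the inverse of the clock $I_r(t)=r^{m-8}\int_0^tB(u)(B(u)-1)\diff u$. Then $\sup_{s\leq T}|X(t_r(s))/r-\xi_2(s)|\to0$ in probability. With probability tending to one, $A,B\geq cr$ up to time $t_r(T)$, for a constant $c>0$.
\end{enumerate}
\end{theorem}

The condition on the orders does not restrict the orbits that can be prescribed. Replacing each reaction $y\to y'$ of a network by the reactions $y+qS_i\to y'+qS_i$, with the same rate constant, raises the order by $q$ and multiplies the leading field by $\sum_ix_i^q$, which is only a change of time.

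Taking for $\cN_2$ the reactions $(m-7)S_i\to(m-8)S_i$, or the reactions $(m-7)S_i\to(m-6)S_i$, with $W(x)=|x|$, gives the following.

\begin{corollary}
Every network $\cN$ of order $m\geq8$ is contained in a network with two more species that is positive recurrent for all rate constants, and in another that explodes almost surely for all rate constants. In both, the large solutions of the ODE follow the leading field of $\cN$, in the sense of Theorem~\ref{t:fluid}(i).
\end{corollary}

\begin{remark}
The restriction to large initial data in Theorem~\ref{t:three}(b) cannot be removed, since the inflow and outflow constants can be chosen to make any given positive point an equilibrium. Note also that a change of volume only changes the rate constants, so our results hold at every volume. There is no conflict with \cite{Kurtz}, where the concentrations stay bounded and the volume tends to infinity.
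\end{remark}

\begin{remark}
Our networks have reactions of high order, which we have not tried to reduce. As in \cite{AL26}, the bulk includes regions where the counts are different powers of one large number: here $A$ is comparable to $n$, while $B$ ranges between the orders $n$ and $n^7$. We do not know whether Theorem~\ref{t:three} can hold with reactions of order at most two, or with two species.
\end{remark}

Section~\ref{s:structure} states four estimates and deduces Theorems~\ref{t:stab} and~\ref{t:fluid} from them. Section~\ref{s:interior} proves the two estimates that distinguish the chain from the ODE. Section~\ref{s:sides} proves the two that confine the detector.

\section{Structure of the proof}\label{s:structure}

From now on $c$ and $C$ are positive constants that may depend on the network, the rate constants and $\ell$, and may change from line to line. We write $u\asymp v$ if $cv\leq u\leq Cv$. The constant $n_0$ is large and is increased finitely many times.

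\subsection{Two criteria}
Let $(Z(t))$ be an irreducible chain on a countable set, with generator $\cL$ and finitely many transitions out of each state. We use the Foster--Lyapunov criterion in the following form \cite{MT}.

\begin{proposition}\label{p:MT}
If $V\geq0$ has finite sublevel sets and $\cL V\leq C-cV$, then the chain is non-explosive, positive recurrent and exponentially ergodic.
\end{proposition}

We also use optional stopping. Suppose that $\cL\Psi\leq-1$ on a set $O$, and that $\Psi\geq0$ on $O$ and on the states one jump away from it. Let $\sigma$ be the exit time from $O$, or the lifetime of the chain if it never exits. Stopping at the $j$th jump and letting $j\to\infty$ gives
\begin{equation}\label{e:stop}
 \E_z(\sigma)+\E_z\big(\Psi(Z(\sigma));\ \text{the chain exits }O\big)\leq\Psi(z),\qquad z\in O.
\end{equation}

\subsection{Fast and slow reactions}
We call the reactions of the detector \emph{fast}. They leave $x$ unchanged. Adding up the $k+1$ copies of each, we obtain the transitions
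\begin{equation}\label{e:rates}
\begin{aligned}
 a&\to a+1\ \text{ at rate } \alpha, &\qquad a&\to a-1\ \text{ at rate } a(\delta b+\delta'),\\
 b&\to b+1\ \text{ at rate } \iota+\gamma ab, & b&\to b-1\ \text{ at rate } \gamma\tau b+wb(b-1).
\end{aligned}
\end{equation}
The coefficients are positive functions of $x$ alone, and
\begin{equation}\label{e:orders}
 \delta,\delta'\asymp N^p,\quad w\asymp N^{p+1},\quad \alpha\asymp N^{p+4},\quad \gamma\asymp N^{p+7},\quad \iota\asymp N^{p+9},\quad \tau\asymp N.
\end{equation}
All other reactions are \emph{slow}. They change $x$ by bounded amounts, leave $a$ and $b$ unchanged, and have total rate at most
\begin{equation}\label{e:slow}
 C(N^m+N^{m-7}b^2)\leq CN^m(1+b)^2 .
\end{equation}
We split the generator accordingly as $\cL=\cL_f+\cL_s$.

For the ODE we write $\cD=\cD_f+\cD_s$ for the derivative along solutions. It reads
\begin{equation}\label{e:ode}
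\begin{gathered}
 \dot a=\alpha-a(\delta b+\delta'),\qquad \dot b=\iota+\gamma(a-\tau)b-wb^2,\\
 \dot x=F_1(x)+O(N^{m-1}+N^{m-7}b^2).
\end{gathered}
\end{equation}
We keep the same letters for the coefficients, although falling factorials are now replaced by powers. They still satisfy \eqref{e:orders}, and the gradient of each is at most $C/N$ times its value.

The idea of the proof is as follows. The species $B$ grows when $a$ exceeds the threshold $\tau$, decays when $a$ is below it, and removes $A$. For fixed $x$, the ODE settles at $a=\tau+O(1/N)$ and $b\asymp N^3$. The chain cannot do so, because $a$ is an integer that keeps moving. One molecule below the threshold, $b$ drops to the order $N^2$. One molecule above it, $b$ climbs towards the order $N^6$. The mean of $b$ is still of order $N^3$, but its second moment is at least of order $N^{15/2}$ instead of $N^6$. The reactions of $\cN_2$ overtake those of $\cN_1$ when $b^2\gg N^7$. On average they do so in the chain, but not in the ODE.

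\subsection{The energy functions}
Let
\[
 Y=a^{100}+b^{50},\qquad \cQ=\{Y\leq N^{800}\}.
\]
We call $\cQ$ the \emph{box}. In it, $a\leq N^8$ and $b\leq N^{16}$. The first two propositions are the precise forms of the two statements about $b^2$ made above.

\begin{proposition}\label{p:chain}
There is a function $\Gamma$ on $\N^{k+2}$, vanishing for small $n$, such that $|\Gamma|\leq CN^{-53}(1+b)$ everywhere and
\[
 \cL_f\Gamma\leq N^{m-8}\big(b^2-cN^{15/2}\big)\qquad\text{for } n\geq n_0 .
\]
\end{proposition}

\begin{proposition}\label{p:ode}
There is a smooth function $G\geq0$ on $\{n\geq n_0,\ a>0,\ b>0\}$ such that, at the points of this set that lie in $\cQ$,
\[
 \cD G\leq N^{m-8}\big(CN^6-b^2\big),\qquad\text{and}\qquad G\leq 1/N\ \text{ if } a,b\geq1 .
\]
\end{proposition}

The next proposition controls both models outside the box.

\begin{proposition}\label{p:outer}
Both $\cL Y$ and $\cD Y$ are everywhere at most $N^p(CN^{714}-cY)$.
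\end{proposition}

The last one keeps the chain away from the boundary.

\begin{proposition}\label{p:walls}
Given $\ell$, there are constants $K,L$ and a function $\Theta\geq0$ on $\N^{k+2}$ with the following properties, where
\[
 \cR=\{N/L<a<LN,\ \ N/L<b<KLN^7\}.
\]
\begin{enumerate}
\item[(i)] $\Theta\geq1$ outside $\cR$, and $\Theta\leq1/N$ on $\cK_\ell\cap\{n\geq n_0\}$.
\item[(ii)] $\cL\Theta\leq e^{-cN}$ on $\cR\cap\{n\geq n_0\}$.
\item[(iii)] From any state of $\cQ$ with $n\geq n_0$, with probability at least $1/2$, the chain reaches $\{\Theta\leq1/N\}$ before any slow reaction occurs.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{t:stab}}

\subsubsection*{Reaching the box}
Outside $\cQ$ we have $N^{714}\leq Y^{9/10}$. By Proposition~\ref{p:outer} and \eqref{e:slow}, both $\cL(N+Y)$ and $\cD(N+Y)$ are there at most $N^p(C+CY^{9/10}-cY)$. Hence they are at most $-1$ outside $\cQ\cup\cQ_0$, for some compact set $\cQ_0$. The function $N+Y$ has compact sublevel sets. So every solution of the ODE reaches $\cQ\cup\cQ_0$ before it can blow up. Likewise, a nonnegative supermartingale being almost surely bounded, the chain almost surely reaches $\cQ\cup\cQ_0$ before it can explode.

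In $\cQ$ we have $|\dot x|\leq CN^{m+25}$. On $\{Y=N^{800},\,n\geq n_0\}$ this gives $|\cD N^{800}|\leq CN^{p+774}$, whereas $\cD Y\leq-cN^{p+800}$. Therefore
\begin{equation}\label{e:inv}
 \text{a solution of the ODE cannot leave $\cQ$ while $n\geq n_0$.}
\end{equation}

\subsubsection*{The ODE}
Let $W$ be the function associated with $F_1$. By \eqref{e:ode},
\[
 \cD\log W=\frac{\croc{\nabla W,F_1}}{W}+O(N^{m-2}+N^{m-8}b^2).
\]
The first term has a fixed sign and absolute value $\asymp N^{m-1}$. By Proposition~\ref{p:ode}, there is a constant $C_1$ such that on $\cQ\cap\{n\geq n_0,\,a>0,\,b>0\}$,
\begin{align}
 \cD(\log W+C_1G)&\leq-cN^{m-1}&&\text{if $F_1$ is contracting},\label{e:down}\\
 \cD(\log W-C_1G)&\geq cN^{m-1}&&\text{if $F_1$ is expanding}.\label{e:up}
\end{align}

Suppose that $F_1$ is contracting. Every solution has $a,b>0$ at positive times. By \eqref{e:inv}, \eqref{e:down} and $G\geq0$, such a solution starting in $\cQ$ reaches $\cQ\cap\{n\leq n_0\}$ in finite time. So every solution visits the compact set $\cQ_1=\cQ_0\cup(\cQ\cap\{n\leq n_0\})$ at some positive time. Let $O$ be a bounded, relatively open neighborhood of $\cQ_1$. By continuity and compactness, $\overline O$ is covered by finitely many compact sets, each of which the flow carries into $O$ at some fixed positive time. The union of the corresponding pieces of orbits is compact and contains every forward orbit starting in $\overline O$. Thus all solutions are global and eventually stay in one compact set. On that set the inflows give $\dot z_i\geq c-Cz_i$ for each coordinate $z_i$. This proves (i).

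Suppose that $F_1$ is expanding, and start in $\cK_\ell$ with $n$ large. The initial point lies in $\cQ$ and has $G\leq1/N$. By \eqref{e:inv} and \eqref{e:up}, the quantity $v=\log W-C_1G$ increases as long as $n\geq n_0$. Since $W\geq e^v$, the solution never returns to $\{n=n_0\}$, and $\dot v\geq ce^{(m-1)v}$. This forces blow-up in finite time and proves (ii).

\subsubsection*{The drift of the chain}
Now let $W$ be the function associated with $F_2$, with $W(0)=0$. For $j\in\R$ and $n\geq n_0$, Taylor's formula gives
\[
 \cL W^j=jW^{j-1}\,b(b-1)\,\croc{\nabla W,F_2}+O\big(N^{j+m-1}+N^{j+m-9}b^2\big).
\]
If $F_2$ is contracting, let $f$ be $W^{766}$ or $-W^{-1}$. If $F_2$ is expanding, let $f=W^{-1}$. Let $j$ be the degree of $f$. Since $b(b-1)\geq b^2/2-1$, in each case there is $\eta>0$ with
\[
 \cL f\leq N^j\big(CN^{m-1}-\eta N^{m-8}b^2\big),\qquad n\geq n_0 .
\]
Set $\hat f=f+\eta N^j\Gamma$. By Proposition~\ref{p:chain}, the fast reactions acting on $\eta N^j\Gamma$ cancel the term in $b^2$. Their slow counterparts contribute at most the rate \eqref{e:slow} times $CN^{j-53}(1+b)$. Hence
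\begin{equation}\label{e:main}
 \cL\hat f\leq-cN^{j+m-1/2}+CN^{j+m-53}(1+b)^3,\qquad n\geq n_0 .
\end{equation}

\subsubsection*{Positive recurrence}
Let $F_2$ be contracting, take $f=W^{766}$, and set $V=\hat f+Y$. Distinguishing $b\leq N^{16}$ from $b>N^{16}$, we get
\[
 N^{766}|\Gamma|\leq CN^{713}(1+b)\leq C(N^{729}+b^{46}).
\]
So after adding a constant to $V$ we have $V\asymp N^{766}+Y$. The same distinction bounds the last term of \eqref{e:main} by $CN^{m+761}+CN^pb^{45}$. With Proposition~\ref{p:outer}, for $n\geq n_0$,
\[
 \cL V\leq-cN^{m+765.5}+CN^{m+764}+N^p(Cb^{45}-cY)\leq C-cV .
\]
For $n<n_0$ we have $\cL V\leq C(1+b)^3-cY\leq C-cV$. Proposition~\ref{p:MT} gives the first part of (iii).

\subsubsection*{Descent and explosion in the bulk}
Take $j=-1$, and set
\[
 \Psi=\hat f+\Theta,\qquad O=\cR\cap\{n>n_1\},\qquad n_1\geq n_0 .
\]
On $O$ and one jump away from it, $b\leq CN^7$, so $|\hat f-f|\leq|f|/2$. By \eqref{e:main} and Proposition~\ref{p:walls}(ii), $\cL\Psi\leq-1$ on $O$.

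Suppose that $F_2$ is contracting, so that $f=-1/W$. Then $\Psi+C/n_1\geq\Theta$ on $O$ and one jump away from it. At an initial state in $\cK_\ell$ with $n>n_1$, this function is at most $C'/n_1$. By \eqref{e:stop} and non-explosion, the chain exits $O$ almost surely, and it does so at a state outside $\cR$ with probability at most $C'/n_1$. This completes (iii), the case $n_1<n_0$ being trivial.

Suppose that $F_2$ is expanding, and fix $n_1=n_0$. Then $\Psi\geq1/(2W)+\Theta$, so $\Psi\geq c$ at every exit state of $O$. Start at a state of $O$ with $\Theta\leq1/N$, where $\Psi\leq C/N$. By \eqref{e:stop}, with probability at least $1-C/N$ the chain never exits $O$ and has a finite lifetime.

Let $\mathcal E$ be the event that the chain explodes and stays in $\cR$ from some jump on. By the last paragraph and Proposition~\ref{p:walls}(iii), $\P_z(\mathcal E)\geq1/4$ for all $z\in\cQ$ with $n$ large enough. The other states of $\cQ\cup\cQ_0$ are finite in number, and $\P_z(\mathcal E)>0$ for them by irreducibility. Since the chain reaches $\cQ\cup\cQ_0$ from every state, $\inf_z\P_z(\mathcal E)>0$. The event $\mathcal E$ is not affected by deleting finitely many jumps, so its conditional probability given the first $i$ jumps is bounded below. By L\'evy's zero--one law, $\P_z(\mathcal E)=1$. Finally, an exploding chain visits each state only finitely often, and $\cR\cap\{n\leq n_2\}$ is finite for every $n_2$. Hence $|X|\to\infty$, which proves (iv).\qed

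\subsection{Proof of Theorem~\ref{t:fluid}}
By uniqueness, $\xi_1$ and $\xi_2$ do not vanish on $[0,T]$. Let $U_j$ be a compact neighborhood of $\xi_j([0,T])$ in $\R_+^k\setminus\{0\}$. When $x/r\in U_j$ we have $N\asymp r$.

(i) As long as $x/r\in U_1$, the solution stays in $\cQ$ by \eqref{e:inv}. For such times $t\leq Tr^{1-m}$, Proposition~\ref{p:ode} gives
\[
 r^{m-8}\int_0^tb(u)^2\diff u\leq C\big(r^{-1}+r^{m-2}t\big)\leq C/r .
\]
By \eqref{e:ode}, the function $\xi(s)=x(r^{1-m}s)/r$ therefore satisfies
\[
 \xi(s)=\frac{x_r}{r}+\int_0^sF_1(\xi(u))\diff u+O(1/r)
\]
until it leaves $U_1$. Gronwall's lemma shows that for large $r$ it does not leave $U_1$ before time $T$, and that it converges uniformly to $\xi_1$.

(ii) Let $\sigma$ be the first time at which $I_r=T$, or $X/r\notin U_2$, or the chain leaves $\cR$. Before $\sigma$ the chain stays in a finite set, on which $cr\leq b\leq Cr^7$. By Proposition~\ref{p:chain} and \eqref{e:slow}, on this set
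\[
 \cL\Gamma\leq Cr^{m-8}b(b-1)-cr^{m-1/2},
\]
and $|\Gamma|\leq1$ up to and including time $\sigma$. Dynkin's formula and $I_r(\sigma)\leq T$ yield
\[
 \E(\sigma)\leq C(1+T)\,r^{1/2-m}.
\]
This has two consequences. First, by Proposition~\ref{p:walls}(i) and (ii), the probability that the chain is outside $\cR$ at time $\sigma$ is at most $C/r+e^{-cr}\E(\sigma)$, which tends to zero. Second, the slow reactions that do not come from $\cN_2$ occur $O(r^m\E(\sigma))=O(r^{1/2})$ times on average before $\sigma$. Their effect on $X/r$ thus tends to zero in probability.

The jumps of $X/r$ that come from $\cN_2$ have compensator $\int F_2(X/r)\diff I_r+O(1/r)$. The compensated process is a martingale with quadratic variation of mean $O(1/r)$ up to time $\sigma$. By Doob's inequality,
\[
 \sup_{t\leq\sigma}\Big|\frac{X(t)}r-x_0-\int_0^tF_2\Big(\frac{X(u)}r\Big)\diff I_r(u)\Big|\longrightarrow0
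\]
in probability. Gronwall's lemma in the clock $I_r$ gives $\sup_{t\leq\sigma}|X(t)/r-\xi_2(I_r(t))|\to0$ in probability. So with probability tending to one, $\sigma=t_r(T)$ and the chain is in $\cR$ up to that time.\qed

\section{Interior of the box}\label{s:interior}

In this section we show that $b^2$ is large on average for the chain and small on average for the ODE. Throughout, $n\geq n_0$.

\subsection{Proof of Proposition~\ref{p:chain}}
Let $a_0$ be the integer in $(\tau-\frac12,\tau+\frac12]$. Then $a-\tau\leq-\frac12$ for $a<a_0$, and $a-\tau\geq\frac12$ for $a>a_0$. This is where we use that $a$ is an integer. Set
\[
 J=N^{3/2},\qquad \lambda=\frac{\delta\tau}{\gamma}\asymp N^{-6},\qquad \beta=\frac b{N^3},
\]
and define
\[
 h=(a_0-a)_++J\ind{a\leq a_0}+4\lambda b\,\big(\ind{a<a_0}-J\ind{a>a_0}\big).
\]
We claim that for all $(a,b)\in\N^2$,
\begin{equation}\label{e:h}
 \cL_fh\leq N^{p+4}\big(-c+CN^{-3/2}\beta^2\big).
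\end{equation}
Recall from \eqref{e:rates} that $\cL_fb=\iota+\gamma(a-\tau)b-wb(b-1)$.

\subsubsection*{Below the threshold: $a<a_0$}
A birth of $A$ lowers $h$ by at least $1$, and a death of $A$ raises it by $1$. The jumps of $B$ contribute $4\lambda\cL_fb\leq4\lambda\iota-2\delta\tau b$. Since $a\leq\tau$,
\[
 \cL_fh\leq-\alpha+\tau(\delta b+\delta')+4\lambda\iota-2\delta\tau b\leq-\alpha+\tau\delta'+4\lambda\iota .
\]
Here $\alpha\asymp N^{p+4}$, while $\tau\delta'\asymp N^{p+1}$ and $\lambda\iota\asymp N^{p+3}$. So \eqref{e:h} holds.

\subsubsection*{At the threshold: $a=a_0$}
A birth of $A$ lowers $h$ by at least $J$, and a death of $A$ raises it by $1+4\lambda b$. The jumps of $B$ have no effect. Since $a_0\leq2\tau$,
\begin{align*}
 \cL_fh&\leq-\alpha J+2\tau(\delta b+\delta')(1+4\lambda b)\\
 &\leq N^{p+4}\big(-cJ+C(\beta+N^{-3})(1+N^{-3}\beta)\big).
\end{align*}
The inequality $\beta\leq\varepsilon J+\beta^2/(4\varepsilon J)$, with a small fixed $\varepsilon$, gives \eqref{e:h}.

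\subsubsection*{Above the threshold: $a>a_0$}
A birth of $A$ has no effect. A death of $A$ has an effect only if $a=a_0+1\leq2\tau$, and then it raises $h$ by $J(1+4\lambda b)$. The jumps of $B$ contribute $-4\lambda J\cL_fb\leq J(-4\lambda\iota-2\delta\tau b+4\lambda wb^2)$. The terms $\pm2J\delta\tau b$ cancel, and we are left with
\begin{align*}
 \cL_fh&\leq J\big(-4\lambda\iota+2\tau\delta'+8\lambda\tau(\delta b+\delta')b+4\lambda wb^2\big)\\
 &\leq JN^p\big(-cN^3+CN\beta^2\big)=N^{p+4}\big(-cN^{1/2}+CN^{-3/2}\beta^2\big).
\end{align*}
This proves \eqref{e:h}.

The right side of \eqref{e:h} equals $N^{p-7/2}(Cb^2-cN^{15/2})$. With this constant $C$, set $\Gamma=C^{-1}N^{m-p-9/2}h$ for $n\geq n_0$, and $\Gamma=0$ otherwise. The fast reactions do not change $N$, so $\cL_f\Gamma$ satisfies the stated bound. The bound on $|\Gamma|$ follows from $|h|\leq C'N^{3/2}(1+b)$ and $p=m+50$.\qed

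\subsection{Proof of Proposition~\ref{p:ode}}
We define an approximate equilibrium of the fast equations by
\[
 b_*=\frac{\alpha}{\delta\tau}\asymp N^3,\qquad a_*=\tau+\frac{wb_*-\iota/b_*}{\gamma}=\tau+O(1/N).
\]
At $(a_*,b_*)$ we have $\dot b=0$ and $\dot a=\varrho a_*$, where
\[
 \varrho=\frac{\alpha}{a_*}-\delta b_*-\delta'=\delta b_*\Big(\frac\tau{a_*}-1\Big)-\delta'=O(N^{p+1}).
\]
Let $\psi(u,v)=u-v-v\log(u/v)\geq0$, and set
\[
 H=\frac\gamma\delta\,\psi(a,a_*)+\psi(b,b_*).
\]
From \eqref{e:ode},
\begin{align*}
 \cD_f\psi(a,a_*)&=(a-a_*)\Big(\frac\alpha a-\frac\alpha{a_*}-\delta(b-b_*)+\varrho\Big),\\
 \cD_f\psi(b,b_*)&=(b-b_*)\Big(\frac\iota b-\frac\iota{b_*}+\gamma(a-a_*)-w(b-b_*)\Big).
\end{align*}
The cross terms cancel in $\cD_fH$, so that
\[
 \cD_fH=-\frac{\gamma\alpha}{\delta a_*}\frac{(a-a_*)^2}{a}+\frac{\gamma\varrho}\delta(a-a_*)-\frac\iota{b_*}\frac{(b-b_*)^2}b-w(b-b_*)^2 .
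\]
Here $\gamma\alpha/(\delta a_*)\asymp N^{p+10}$ and $\gamma|\varrho|/\delta\leq CN^{p+8}$. Half of the first term plus the second term is negative if $a\geq2a_*$. If $a\leq2a_*$, it is at most
\[
 -cN^{p+9}(a-a_*)^2+CN^{p+8}|a-a_*|\leq CN^{p+7}.
\]
The other half of the first term is at most $-cN^{p+1}/a$ when $a\leq1$. The third term is at most $-cN^{p+1}/b$ when $b\leq1$. Finally, $(b-b_*)^2\geq b^2/2-b_*^2$. Altogether, for all $a,b>0$,
\[
 \cD_fH\leq N^{p+1}\big(CN^6-c\,(b^2+a^{-1}+b^{-1})\big).
\]
Since $p=m+50$, the function $G=C_2N^{-59}H$ with $C_2$ large satisfies
\begin{equation}\label{e:Gfast}
 \cD_fG\leq N^{m-8}\big(CN^6-b^2-a^{-1}-b^{-1}\big).
\end{equation}

It remains to account for the motion of $x$. We have $\partial_v\psi=-\log(u/v)$, and the gradients of $a_*$, $b_*$ and $\gamma/\delta$ are $O(1)$, $O(N^2)$ and $O(N^6)$. In $\cQ$ this gives
\[
 G+|\nabla_xG|\leq CN^{-43}(1+a^{-1}+b^{-1}).
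\]
In particular $G\leq1/N$ if $a,b\geq1$. As $|\dot x|\leq CN^{m+25}$ in $\cQ$, we also get $|\cD_sG|\leq CN^{m-18}(1+a^{-1}+b^{-1})$. This is absorbed by \eqref{e:Gfast}.\qed

\section{Sides of the box}\label{s:sides}

We now show that the detector neither runs away from $x$ nor approaches the boundary of the state space.

\subsection{Proof of Proposition~\ref{p:outer}}
The slow reactions do not change $Y$. By \eqref{e:rates}, \eqref{e:orders} and \eqref{e:ode}, both $N^{-p}\cL Y$ and $N^{-p}\cD Y$ are at most
\[
 CN^4(1+a)^{99}+CN^9(1+b)^{49}+CN^7a(1+b)^{50}-ca^{100}(1+b)-cb^{51}.
\]
By Young's inequality, for each $\varepsilon>0$ the first two terms add up to at most $\varepsilon(a^{100}+b^{51})+C_\varepsilon N^{400}$. For the third, write
\[
 N^7a(1+b)^{50}=\big[a^{100}(1+b)\big]^{1/100}\,\big[(1+b)^{51}\big]^{\theta}\,\big[N^{714}\big]^{1/102},
\]
where $\theta=1-\frac1{100}-\frac1{102}$. This is at most $\varepsilon a^{100}(1+b)+\varepsilon b^{51}+C_\varepsilon N^{714}$. Taking $\varepsilon$ small proves the claim.\qed

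\subsection{Proof of Proposition~\ref{p:walls}}
Using \eqref{e:orders}, choose $K$ and $L\geq2\ell$ such that, for all $x$,
\[
 KN^6w\geq32\gamma,\qquad 4N/L\leq\tau\leq LN/4,\qquad 20\gamma\tau N\leq L\iota .
\]
Set $u=b/(KN^6)$, $\mu=4\delta/\gamma\asymp N^{-7}$ and $\phi=1+e^{-b/N^4}$. We take $\Theta=\Theta_1+\Theta_2+\Theta_3+\Theta_4$, with one term for each side of $\cR$:
\[
 \Theta_1=e^{N/L-b},\qquad \Theta_2=e^{u-LN},\qquad \Theta_3=e^{N/L-a+\mu b},\qquad \Theta_4=e^{a-LN}\phi .
\]
Property (i) is immediate from the definitions. We will deduce (ii) and (iii) from the inequality
\begin{equation}\label{e:theta}
 \cL_f\Theta\leq-N^{p+3}\Theta+e^{-cN}\qquad\text{for all } (a,b)\in\N^2\text{ and } n\geq n_0 .
\end{equation}

\subsubsection*{Proof of \eqref{e:theta}}
Call $\Theta_i$ \emph{negligible} at a state if $\Theta_i\leq Ce^{-cN}(1+\Theta)^{1/2}$. Both $a$ and $u$ are at most $LN+\log(1+\Theta)$. So the total rate of the fast reactions is at most
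\[
 CN^{p+9}(1+a+b)^2\leq CN^{p+23}(1+\Theta)^{1/2}.
\]
Each fast jump multiplies $\Theta_i$ by a bounded factor. A negligible term therefore satisfies $\cL_f\Theta_i\leq-N^{p+4}\Theta_i+e^{-cN}(1+\Theta)$. It thus suffices to show that, at each state, each $\Theta_i$ either is negligible or satisfies $\cL_f\Theta_i\leq-cN^{p+4}\Theta_i$.

\emph{The term $\Theta_1$.} It is negligible if $b>2N/L$. Otherwise $\gamma\tau b\leq\iota/10$ and $wb^2=O(N^{p+3})$, so
\[
 \frac{\cL_f\Theta_1}{\Theta_1}\leq-(1-e^{-1})\iota+(e-1)(\gamma\tau b+wb^2)\leq-\frac\iota3 .
\]

\emph{The term $\Theta_2$.} If $u<\frac12\max(a,LN)$, then $\Theta_2\leq e^{-LN/2}(1+\Theta_4)^{1/2}$ is negligible. Otherwise $b\geq cN^7$ and $wb\geq16\gamma a$. The birth rate of $B$ is then at most $wb^2/8$, and its death rate is at least $wb^2/2$. Hence
\[
 \frac{\cL_f\Theta_2}{\Theta_2}\leq-cN^{-6}wb^2\leq-cN^{p+9}.
\]

\emph{The term $\Theta_3$.} We have $e^{\mu b}\leq e^{Cu/N}\leq C(1+\Theta)^{1/2}$, so $\Theta_3$ is negligible if $a>\tau/2$. If $a\leq\tau/2$, then since $\mu$ is small,
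\begin{align*}
 \frac{\cL_f\Theta_3}{\Theta_3}&\leq-\frac\alpha2+\tau(\delta b+\delta')+\mu\Big(\frac{11}{10}\Big(\iota+\frac{\gamma\tau b}2\Big)-\frac9{10}\gamma\tau b\Big)\\
 &=-\frac\alpha2+\tau\delta'+\frac{11}{10}\mu\iota-\frac25\delta\tau b\ \leq\ -cN^{p+4}.
\end{align*}

\emph{The term $\Theta_4$.} It is negligible if $a<LN/2$. Otherwise $a\geq2\tau$, and
\[
 e^{LN-a}\,\cL_f\Theta_4=\phi\cdot\big((e-1)\alpha-(1-e^{-1})a(\delta b+\delta')\big)+\cL_f\phi,
\]
where
\[
 \cL_f\phi\leq N^{-4}e^{-b/N^4}\Big(-\frac9{10}\iota-\frac7{10}\gamma\tau b+\frac{11}{10}wb^2\Big).
\]
For $b\leq N^6$, the last term in this bracket is absorbed by the second. So if $b\leq N^4$, then $\cL_f\phi\leq-cN^{p+5}$, which dominates the births of $A$. If $b>N^4$, then $\cL_f\phi\leq1$, by the same absorption when $b\leq N^6$ and by the exponential factor when $b>N^6$. In that case the deaths of $A$ contribute at most $-cN^{p+5}$. In both cases $\cL_f\Theta_4\leq-cN^{p+5}\Theta_4$. This proves \eqref{e:theta}.

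\subsubsection*{Proof of (ii)}
In $\cR$ we have $b\leq CN^7$. A slow jump therefore changes $u$ and $\mu b$ by $O(1)$, and multiplies each $\Theta_i$ by a bounded factor. By \eqref{e:slow}, $\cL_s\Theta\leq CN^{m+7}\Theta$, which is absorbed by \eqref{e:theta}.

\subsubsection*{Proof of (iii)}
Run the fast reactions alone, with $x$ fixed, from a state of $\cQ$. Initially $\Theta\leq\exp(CN^{10})$. Let $\sigma$ be the hitting time of $\{\Theta\leq1/N\}$. Before $\sigma$, \eqref{e:theta} gives $\cL_f\Theta\leq-N^{p+2}\Theta$. So $\exp(N^{p+2}t)\Theta$, stopped at $\sigma$, is a nonnegative supermartingale. With probability tending to one as $n\to\infty$, uniformly in the initial state, it stays below $\exp(N^{11})/N$. On that event $\sigma\leq N^{9-p}$, and $b\leq CN^{17}$ up to time $\sigma$. The integral of the slow rate \eqref{e:slow} over $[0,\sigma]$ is then at most
\[
 CN^{m+27}N^{9-p}=CN^{-14}.
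\]
The full chain agrees with the fast one until its first slow reaction. Hence, with probability tending to one, it reaches $\{\Theta\leq1/N\}$ before that reaction.\qed

\end{document}
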